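\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{Set Reconstruction on Finite Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{reconstruction number} of a finite abelian group is the least $k$ such that every subset is determined up to translation by its $k$-deck. Pebody showed that for $\Z_2^n$ it is the largest $k$ with $2^{n+1-k}\ge k$.

We extend this to abelian $p$-groups. We determine the reconstruction number of every such group up to an absolute constant, and give an exact formula when the rank is large in terms of $p$. The formula is explicit for $p=2$ and $p=3$, and otherwise involves one integer depending on $p$.

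For arbitrary finite abelian groups we give bounds that differ by at most a logarithmic term and often coincide. In particular, the largest reconstruction number of a group of rank $a$ is $2a+2$. The case $a=1$ proves Pebody's conjecture that every necklace is determined by its $4$-deck.
\end{abstract}

\section{Introduction and Definitions}

Throughout, $G$ is a nontrivial finite abelian group. The \emph{$k$-deck} of $A\subseteq G$ records, for every $T\subseteq G$ with $|T|\le k$, the number of $g\in G$ with $g+T\subseteq A$. Sets with the same $k$-deck are \emph{$k$-indistinguishable}. The \emph{reconstruction number} $r(G)$ is the least $k$ such that any two $k$-indistinguishable subsets of $G$ are translates.

Write $\Omega(G)$ for the number of prime factors of $|G|$, counted with multiplicity. Decompose $G$ into $N$ cyclic groups of prime power order. Let $a_p$ be the number of these that are $p$-groups, and $b_p$ the number with order divisible by $p^2$. The \emph{rank} of $G$ is $\max_p a_p$. Put
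\[\mu(G)=\max_{p\,\mid\,|G|}\ \min\{2a_p+2,\ N+b_p+1\}.\]

For multisets the problem is solved. Gr\"unbaum and Moore~\cite{GM} showed that the $6$-deck suffices in cyclic groups, and Pebody~\cite{P04} found the exact answer for every $G$. In rank $a$ the sharp bound for multisets is $3a+3$, and $2a+2$ suffices if $|G|$ is odd; see Casper and Orozco~\cite{CO}.

Less is known for sets. Pebody~\cite{P17} proved that
\[r(\Z_2^n)=\max\{k:2^{n+1-k}\ge k\}=\lfloor n+1-\log_2(n+1-\log_2 n)\rfloor.\]
In~\cite{P07} he calculated $r(\Z_m)$ for odd $m$, and conjectured that the $4$-deck also suffices for even $m$. Gr\"unbaum and Moore had proved this for sets whose Fourier transform does not vanish at $1$, and suggested that this hypothesis might be unnecessary. Keleti and Kolountzakis~\cite{KK} found all $m$ for which the $3$-deck suffices. In particular they showed that it fails for every even $m\ge12$.

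Our first result applies to every group.

\begin{thm}\label{T:general}
We have $r(G)\le\max\{4,\mu(G)\}$. Conversely, let $q$ be the least prime dividing $|G|$. If $3\le k\le\mu(G)$ and $q^{\Omega(G)+1-k}\ge k$, then $r(G)\ge k$.
\end{thm}

Since $\mu(G)\le\Omega(G)+1$, the bounds differ by at most $\log_2\mu(G)+O(1)$. They coincide when $4\le\mu(G)\le\Omega(G)+1-\log_q\mu(G)$. When $|G|$ is odd or a power of $2$, our proof of the upper bound works for multisets, so in those cases that bound adds nothing to~\cite{P04}.

\begin{cor}\label{C:rank}
If $G$ has rank $a$ then $r(G)\le 2a+2$, with equality for $G=\Z_m^a$ whenever $m$ has at least five distinct prime factors. In particular $r(\Z_m)\le4$ for all $m$, and $r(\Z_m)=4$ for all even $m\ge12$.
\end{cor}

\begin{proof}
Clearly $\mu(G)\le 2a+2$. For the given $\Z_m^a$ we have $\Omega(G)\ge N\ge5a$, so $\mu(G)=2a+2$, and $2^{3a-1}\ge2a+2$. The last assertion uses the examples of~\cite{KK}.
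\end{proof}

For $p$-groups we also find the logarithmic term. Call a set \emph{aperiodic} if no nonzero translation fixes it. Let $d_p$ be the largest $d$ for which $\Z_p^d$ has an aperiodic subset $X$ such that, on any intersection of fewer than $d$ translates of $X$, the first coordinate takes all values equally often. We will see that
\[d_2=1,\qquad d_3=2,\qquad 2\le d_p\le p^3\quad(p\ge5).\]
Put $K_{i,j}=\Z_p^{i-1}\times\Z_{p^2}^{j}$ for $i\ge1$, $j\ge0$, and $K_{0,j}=\Z_p\times\Z_{p^2}^{j-1}$ for $j\ge1$. For a $p$-group $G$, define
\[\beta(G)=\max\bigl\{i+2j:\ G\text{ has a subgroup isomorphic to }K_{i,j}\text{ of index at least }\lceil i/d_p\rceil+j\bigr\}.\]

\begin{thm}\label{T:pgroups}
Let $G$ be an abelian group of order $p^n$.
\begin{enumerate}
\item $r(G)=\min\{a_p+b_p+1,\ n-\log_pn\}+O(1)$, where the implied constant is absolute.
\item If the rank of $G$ is sufficiently large in terms of $p$, then $r(G)=\beta(G)$.
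\item If $G=\Z_3^n$ and $n\ge4$, then $r(G)=\max\{k:2\cdot3^{n+1-k}\ge k\}$.
\end{enumerate}
\end{thm}

For $G=\Z_p^n$ and large $n$, part~2 reads $r(G)=\max\{k:d_p\,p^{n+1-k}\ge k\}$, which for $p=2$ is the formula of~\cite{P17}.

These results fall short of an exact formula for all $G$ in three ways. We do not know $d_p$ for $p\ge5$. For $p$-groups of small rank we may lose a constant. For other groups we may lose the logarithmic term.

Section~\ref{S:lower} gives the constructions. Sections~\ref{S:fourier} and~\ref{S:upper} complete the proof of Theorem~\ref{T:general}, and Sections~\ref{S:structure} and~\ref{S:pgroups} prove Theorem~\ref{T:pgroups}.

\section{Lower Bound}\label{S:lower}

As in~\cite{P17}, we place simple sets in different cosets of a subgroup. The new feature is that one coset may contribute more than $1$ to the bound.

Fix a prime $p$. A \emph{gadget of cost $c$} consists of a finite abelian group $L$, a surjective homomorphism $\sigma:L\to\Z_p$ and an aperiodic set $X\subseteq L$, such that any intersection of fewer than $c$ translates of $X$ meets all fibres of $\sigma$ equally. Here are three examples.
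\begin{itemize}
\item The set $\{0\}\subseteq\Z_p$ has cost $1$.
\item For any prime $q$, possibly equal to $p$, the set $\{0,\dots,p-1\}\subseteq\Z_{pq}$ has cost $2$, with $\sigma$ reduction modulo $p$.
\item For odd $p$, the parabola $\{(x,x^2)\}\subseteq\Z_p^2$ has cost $2$, with $\sigma$ the first coordinate. Thus $d_p\ge2$.
\end{itemize}

\begin{thm}\label{T:construction}
Let $(L_i,\sigma_i,X_i)$, $1\le i\le t$, be $t\ge2$ gadgets of total cost $k\ge3$. Let $K$ be the kernel of the map $\sigma(u)=\sum\sigma_i(u_i)$ on $\prod L_i$. If $G$ has a subgroup isomorphic to $K$ of index at least $t$, then $r(G)\ge k$.
\end{thm}

\begin{proof}
Identify $K$ with that subgroup. Choose $g_1,\dots,g_t$ in distinct cosets of $K$, and $v\in\prod L_i$ with $\sigma(v)=1$. Put
\[A_i=\{u\in K:u_i\in X_i\},\qquad B_i=\{u\in K:u_i+v_i\in X_i\},\]
and let $A=\bigcup(g_i+A_i)$ and $B=\bigcup(g_i+B_i)$.

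Fix $T\subseteq G$ with $|T|<k$, and count the $u\in K$ with $u+T\subseteq A$, and those with $u+T\subseteq B$. Both counts vanish unless $T\subseteq\bigcup(g_i+K)$. In that case let $Y_i\subseteq L_i$ be the intersection of the sets $X_i-y_i$, over all $y\in K$ with $g_i+y\in T$. The two counts are the numbers of points of $\prod Y_i$ with $\sigma=0$ and with $\sigma=1$. Some $Y_i$ is an intersection of fewer translates than the cost of its gadget, so these numbers agree. Applying this to the translates of $T$ shows that $A$ and $B$ are $(k-1)$-indistinguishable.

Since $K$ projects onto each $L_i$, the sets $A_i$ and $B_i$ are nonempty and have stabiliser $\{u\in K:u_i=0\}$. These $t$ subgroups are distinct. This is clear for $t\ge3$. For $t=2$, one gadget has cost at least $2$, so its $\sigma_i$ has a nonzero kernel, which separates the two subgroups. Hence if $A+w=B$, then $w\in K$ and $A_i+w=B_i$ for every $i$. Aperiodicity gives $w=-v$, which is not in $K$. So $A$ and $B$ are not translates.
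\end{proof}

This already gives half of Theorem~\ref{T:general}.

\begin{cor}\label{C:lower}
Let $q$ be the least prime dividing $|G|$. If $3\le k\le\mu(G)$ and $q^{\Omega(G)+1-k}\ge k$, then $r(G)\ge k$.
\end{cor}

\begin{proof}
Let $p$ attain $\mu(G)$, and put $t=\min\{k,a_p+1\}$ and $j=k-t$. Then $j\le t$ and $j\le b_p+N-a_p$. Choose primes $q_1,\dots,q_j$, using $p$ at most $b_p$ times and each other prime $p'$ at most $a_{p'}$ times. Take the gadgets on $\Z_{pq_1},\dots,\Z_{pq_j}$ and $t-j$ gadgets on $\Z_p$.

If $j>0$ then $t>b_p$, so in all cases some $L_i$ has Sylow $p$-subgroup $\Z_p$. Thus $K$ is isomorphic to $\prod L_i$ with one factor $\Z_p$ deleted, and so embeds in $G$. As $\Omega(K)=k-1$, its index is at least $q^{\Omega(G)+1-k}\ge k\ge t$.
\end{proof}

\section{The Fourier Transform}\label{S:fourier}

Write the dual group $\widehat G$ additively. For $A\subseteq G$ put $\widehat A(\chi)=\sum_{x\in A}\chi(x)$, and call the support of $\widehat A$ the \emph{spectrum} of $A$. We use two standard facts (see~\cite{GM,P04,KK,CO}).
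\begin{itemize}
\item $A$ and $B$ are $k$-indistinguishable if and only if $\prod\widehat A(\chi_i)=\prod\widehat B(\chi_i)$ for every zero-sum sequence $(\chi_i)$ of length at most $k$.
\item If $u$ is prime to $|G|$ then $\widehat A(u\chi)=\tau_u\widehat A(\chi)$, where the Galois automorphism $\tau_u$ raises $|G|$th roots of unity to the power $u$. So spectra are closed under multiplication by such $u$.
\end{itemize}
Also, by the Chinese remainder theorem, every multiple of $2$ in $\Z_m$ is a sum of two units. For odd $m$ this covers every element.

Gadgets have a simple description in these terms.

\begin{lem}\label{L:gadget}
Let $X\subseteq\Z_p^d$ have spectrum $S$, and let $z$ be the character corresponding to a surjection $\sigma:\Z_p^d\to\Z_p$. Then $X$ and $\sigma$ form a gadget of cost $d$ if and only if $S$ spans the dual group and $z$ is not a sum of fewer than $d$ elements of $S$.
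\end{lem}

\begin{proof}
The periods of $X$ form the annihilator of $S$. A set meets the fibres of $\sigma$ equally if and only if its transform vanishes at $z$. The transform of $\bigcap_{l=1}^h(X+y_l)$ at $z$ is a nonzero constant times
\[\sum_{\chi_1+\dots+\chi_h=z}\ \prod_l\widehat X(\chi_l)\chi_l(y_l).\]
By independence of characters, this vanishes for all $y_1,\dots,y_h$ exactly when $z$ is not a sum of $h$ elements of $S$.
\end{proof}

Next we ask what the $4$-deck says about one Fourier coefficient. It need not determine it up to a root of unity, as multisets on $\Z_6$ show~\cite{GM,AB}. The ambiguity will turn out to be invisible modulo $2$.

Let $R$ be the ring of algebraic integers divided by odd integers, and let $\omega=e^{2\pi i/3}$. The elements of modulus $1$ in $\Q(\omega)$, taken modulo sixth roots of unity, embed in the group of fractional ideals, and so form a free abelian group. Since $2$ is inert in $\Z[\omega]$, with residue field $\{0,1,\omega,\omega^2\}$, each such element is a unit at $2$ and becomes $1$ modulo $2$ after multiplication by a power of $\omega$. Adjusting a basis in this way gives a torsion-free group $\mathcal N\subseteq1+2R$ such that every element of modulus $1$ in $\Q(\omega)$ is a sixth root of unity times an element of $\mathcal N$.

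\begin{lem}\label{L:phases}
Let $A,B\subseteq G$ be nonempty and $k$-indistinguishable, with $k\ge4$. Then they have the same spectrum $S$, and on $S$ we have $\widehat B/\widehat A=\psi\nu$, where:
\begin{enumerate}
\item if $\chi$ has order $m$, then $\psi(\chi)^m=1$ and $\nu(\chi)\in\mathcal N$, with $\nu(\chi)=1$ unless $6\mid m$;
\item for $u$ prime to $|G|$, we have $\psi(u\chi)=\psi(\chi)^u$ and $\nu(u\chi)=\tau_u\nu(\chi)$;
\item each of $\psi$ and $\nu$ has product $1$ on every zero-sum sequence in $S$ of length at most $k$.
\end{enumerate}
\end{lem}

\begin{proof}
The $2$-deck gives $|\widehat A|=|\widehat B|$. Put $\phi=\widehat B/\widehat A$ on $S$, and fix $\chi\in S$ of order $m$.

Let $W=6\Z_m$. For $w,w'\in W$ there is a unit $u$ such that $u+w$ and $u+w+w'$ are also units, as we need only avoid three classes modulo each prime divisor of $m$ that is at least $5$. Define $\theta(w)=\phi((u+w)\chi)/\phi(u\chi)$. By the $4$-deck this does not depend on $u$, and hence $\theta(w+w')=\theta(w)\theta(w')$. So $\theta(w)=\zeta^w$ for some $\zeta$ with $\zeta^m=1$.

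It follows that $\alpha=\phi(\chi)/\zeta$ is fixed by $\tau_u$ for every unit $u\in1+W$. Therefore $\alpha\in\Q(\omega)$ if $3\mid m$, and $\alpha\in\Q$ otherwise. Also $|\alpha|=1$.

If $m$ is odd, the $3$-deck gives $\phi(2\chi)=\phi(\chi)^2$. This says that $\bar\alpha=\alpha^2$, so $\alpha^3=1$ and hence $\alpha^m=1$. If $m$ is even and prime to $3$, then $\alpha=\pm1$. If $6\mid m$, then $\alpha$ is a sixth root of unity times an element of $\mathcal N$. This proves~1.

The factorisation is unique, as $\mathcal N$ is torsion-free, and conjugation acts on $\mathcal N$ by inversion. So 2 and 3 follow from the corresponding properties of $\phi$.
\end{proof}

\section{Upper Bound}\label{S:upper}

We first need a way of finding short zero-sum sequences. When $p=2$ the hypothesis is stronger, and this is the source of the difference between sets and multisets.

\begin{lem}\label{L:short}
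Let $V$ be a finite vector space over $\Z_p$, and let $\Lambda$ be a product of $m$ cyclic groups of prime power order prime to $p$. Let $T\subseteq V\times\Lambda$ be closed under multiplication by integers prime to $p|\Lambda|$. Suppose that $v$ lies in the span of
\begin{itemize}
\item the vectors $w$ with $(w,\lambda)\in T$ for some $\lambda$, if $p$ is odd;
\item the vectors $w+w'$ with $(w,\lambda),(w',\lambda)\in T$ for some $\lambda$, if $p=2$.
\end{itemize}
Then $(v,0)$ is the sum of a sequence from $T$ of length at most $\rho+\min\{\rho,m\}$, where $\rho$ is the dimension of the span of the first coordinates of that sequence.
\end{lem}

\begin{proof}
Suppose $p$ is odd. Write $v=v_1+\dots+v_\rho$ with the $v_i$ independent and $(v_i,\lambda_i)\in T$. For each odd prime $q$, choose a minimal set $J_q$ of indices whose $\lambda_i$ have $q$-components generating those of all the $\lambda_i$. Let $J=\bigcup J_q$. Choose $J_2$ in the same way for the $2$-components, using only the indices outside $J$. Then $|J\cup J_2|\le\min\{\rho,m\}$.

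Write $\Lambda_q$ for the Sylow subgroups of $\Lambda$. By the Chinese remainder theorem there are integers $c_i\equiv1\pmod p$ with $\sum c_i\lambda_i=0$ such that:
\begin{itemize}
\item for odd $q$, we have $c_i\equiv1$ modulo $|\Lambda_q|$ when $i\notin J_q$;
\item modulo $|\Lambda_2|$, we have $c_i\equiv0$ when $i\in J$, and $c_i\equiv1$ when $i\notin J\cup J_2$.
\end{itemize}
Modulo $p|\Lambda|$, the $c_i$ with $i\notin J\cup J_2$ equal $1$, and each of the others is a unit or a sum of two units. Expanding $\sum c_i(v_i,\lambda_i)$ accordingly gives the sequence.

For $p=2$ we use induction on $m$. Call $\lambda$ \emph{active} if $(w,\lambda),(w',\lambda)\in T$ for some $w\ne w'$. Passing to a subgroup, we may assume that the active elements generate $\Lambda$. If $\Lambda=0$, write $v$ as a sum of independent vectors from $T$. Otherwise some active $\lambda$ lies outside the Frattini subgroup, so $\Lambda/\gen\lambda$ has at most $m-1$ factors. Take $w\ne w'$ as above, with $w\neq0$, and put $W=\gen{w,w'}$.

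Apply induction in $V/W\times\Lambda/\gen\lambda$, and lift the resulting sequence to $T$. Its sum differs from $(v,0)$ by some $(y,\kappa)\in W\times\gen\lambda$. Every element of $\gen\lambda$ is a sum of two generators, and also of three. So we can correct the error by appending terms with first coordinates
\begin{itemize}
\item $w,w$, if $y=0$;
\item $w,w'$, if $y=w+w'$;
\item $y,y',y'$ otherwise, in which case $\dim W=2$ and we write $\{w,w'\}=\{y,y'\}$.
\end{itemize}
In each case the new terms span a subspace of $W$ of some dimension $\rho_1\ge1$, and there are at most $\rho_1+1$ of them. If $\bar\rho$ is the dimension obtained in the quotient, then $\rho\ge\bar\rho+\rho_1$. The length is at most $\bar\rho+\min\{\bar\rho,m-1\}+\rho_1+1\le\rho+\min\{\rho,m\}$.
\end{proof}

We can now finish the proof of Theorem~\ref{T:general}.

\begin{thm}\label{T:upper}
If $k=\max\{4,\mu(G)\}$, then any two $k$-indistinguishable sets $A,B\subseteq G$ are translates.
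\end{thm}

\begin{proof}
We may assume that the sets are nonempty, so that Lemma~\ref{L:phases} applies and $0\in S$. Factor $\psi=\prod\psi_p$, where $\psi_p$ takes values of $p$-power order. Each $\psi_p$ has properties 2 and~3 of that lemma.

Fix a prime $p$ dividing $|G|$, and write $a=a_p$ and $b=b_p$. Let $\widehat G=P\times\Lambda$, with $P$ the Sylow $p$-subgroup. For $\chi=(\xi,\lambda)\in S$ put $\xi^*=(\xi,\psi_p(\chi))\in P\times\C^\times$. Let $P^*$ be the $p$-group generated by these elements, written additively, and let $T\subseteq P^*\times\Lambda$ be the set of pairs $(\xi^*,\lambda)$. It is closed under multiplication by integers prime to $|G|$. In particular, for $(\xi^*,\lambda)\in T$ and any integer $c$,
\begin{equation}\label{E:absorb}
((1+pc)\xi^*,\lambda)\in T,\quad\text{and so }(pc\,\xi^*,0)\text{ is a sum of two elements of }T.
\end{equation}

The kernel $Z$ of the projection $P^*\to P$ is cyclic. Hence $P^*$ has rank at most $a+1$, and $pP^*$ has rank at most $b+1$. By property~3, if $z\in Z$ is nonzero then $(z,0)$ is not a sum of $k$ or fewer elements of $T$.

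Let $U=P^*$ if $p$ is odd. If $p=2$, let $U$ be generated by the sums $\xi^*+\eta^*$ with $(\xi^*,\lambda),(\eta^*,\lambda)\in T$ for some $\lambda$. We claim that $U\cap Z=0$. Suppose not.

First suppose that $U\cap Z\subseteq pP^*$. Let $h$ be the rank of $pP^*$. This group is generated by $h$ elements of the form $p\xi^*$, so by~\eqref{E:absorb} each $(z,0)$ with $z\in U\cap Z$ is a sum of at most $2h$ elements of $T$. Now $2h\le2b+2\le2a+2$, and $2b+2\le N+b+1$ unless $N=a=b$. In that exceptional case $\Lambda=0$, so $U=P^*$ because $0\in T$. Then $Z\subseteq pP^*$, so $P^*$ has rank at most $a$, and $2h\le2a\le N+b+1$. Either way $2h\le k$, a contradiction.

Now suppose that some $z\in U\cap Z$ lies outside $pP^*$. Apply Lemma~\ref{L:short} with $V=P^*/pP^*$. We get a sequence from $T$ of length at most $\rho+\min\{\rho,N-a\}$ with sum $(z+y,0)$, where $y\in pP^*$. Let $P_0$ be generated by its first coordinates. Choose a minimal set $J$ of elements $\xi^*$ with
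\[pP^*\subseteq pP_0+p\gen J+Z.\]
The elements of $pJ$ form a minimal generating set of a quotient of $p(P^*/Z)$, so they give a basis of its Frattini quotient. Hence $|J|\le b$, and $J$ is independent modulo $P_0+pP^*$, so that $\rho+|J|\le a+1$.

Write $y=y_0+y_1+z'$ with $y_0\in pP_0$, $y_1\in p\gen J$ and $z'\in Z\cap pP^*$. By~\eqref{E:absorb} we can remove $y_0$ by altering the terms already present, and remove $y_1$ with $2|J|$ more terms. The new sum is $(z+z',0)$, and $z+z'\neq0$ since $z\notin pP^*$. The length is at most
\[\rho+\min\{\rho,N-a\}+2|J|\le\min\{2a+2,\ N+b+1\}\le k.\]
This contradiction proves the claim.

So $U$ embeds in $P$, and the second coordinate on $U$ extends to a character of $P$. That character is evaluation at some $x_p$ in the Sylow $p$-subgroup of $G$. Translate $B$ by $-\sum_px_p$. Then $\psi_p=1$ for all odd $p$, and if $|G|$ is odd we have $A=B$.

If $|G|$ is even, write $G=G_2\times G'$ with $G_2$ a $2$-group and $|G'|$ odd. Whenever $(\xi,\lambda),(\eta,\lambda)\in S$, we now have $\psi(\xi,\lambda)\psi(\eta,\lambda)=1$. So on $S$ the function $\psi$ is $\pm1$ and depends only on $\lambda$.

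The function $\nu$ also depends only on $\lambda$. Indeed, $(-\xi,\lambda)=u(\xi,\lambda)$ for some $u\equiv1\pmod3$ prime to $|G|$, so $\nu(-\xi,\lambda)=\nu(\xi,\lambda)$. The relation $(\xi,\lambda)+(-\xi,\lambda)=(\eta,\lambda)+(-\eta,\lambda)$ then gives $\nu(\xi,\lambda)^2=\nu(\eta,\lambda)^2$, and $\mathcal N$ is torsion-free.

Thus there are $\theta_\lambda\in\pm\mathcal N\subseteq1+2R$ with $\widehat B(\xi,\lambda)=\theta_\lambda\widehat A(\xi,\lambda)$ for all $\xi$ and $\lambda$. For $x\in G_2$ put $A_\lambda(x)=\sum_{y:(x,y)\in A}\lambda(y)$, which is an algebraic integer. Fourier inversion on $G_2$ gives $B_\lambda=\theta_\lambda A_\lambda$, and inversion on $G'$ gives
\[1_B(x,y)-1_A(x,y)=\frac1{|G'|}\sum_\lambda(\theta_\lambda-1)A_\lambda(x)\overline{\lambda(y)}\in2R.\]
The left side lies in $\{-1,0,1\}$, and $\frac12\notin R$. Therefore $A=B$.
\end{proof}

\section{Structure of generating sets of large diameter}\label{S:structure}

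In this section a \emph{system} is a finite abelian $p$-group $\Gamma$ with a generating set $S\ni0$ that is closed under multiplication by integers prime to $p$. The \emph{length} $\ell(z)$ is the least number of elements of $S$ with sum $z$, and $\diam\Gamma$ is the largest length. The \emph{excess} is $\ex\Gamma=\Omega(\Gamma)-\diam\Gamma$.

A quotient is a system with the image of $S$. A subgroup $\Gamma_0$ generated by elements of $S$ is a \emph{subsystem}, with generating set $S\cap\Gamma_0$. In a \emph{direct sum} of systems we take the union of the generating sets, so lengths add.

For $x\in S$ we have $\diam\gen x\le\min\{2,\Omega(\gen x)\}$. Also $\diam\Gamma\le\diam\Gamma_0+\diam(\Gamma/\Gamma_0)$. Hence excess is never negative, and
\begin{equation}\label{E:excess}
\ex\Gamma\ge\ex\Gamma_0+\ex(\Gamma/\Gamma_0).
\end{equation}

If $\Gamma$ is elementary, the lines contained in $S$ form a matroid. Given a basis from $S$, join two coordinates if some element of $S$ involves both. The matroid is connected exactly when this graph is, and its components split the system as a direct sum. We use the theorem of Lemos and Oxley~\cite{LO}: a connected matroid with at least two elements, whose largest circuit has $c$ elements and largest cocircuit has $c^*$, has at most $cc^*/2$ elements.

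\begin{lem}\label{L:elementary}
In an elementary system of excess $0$, every circuit has at most $p$ elements. If the system is connected, its dimension $d$ is at most $p^3$. Moreover $d\le1$ if $p=2$, and $d\le2$ if $p=3$.
\end{lem}

\begin{proof}
Take $z$ with $\ell(z)=d$. Any basis from $S$ can be rescaled so that $z=e_1+\dots+e_d$. If $w\in S$ had two coordinates equal to $c\ne0$, then $z-w/c$ would have two zero coordinates, giving $\ell(z)<d$. So $w$ has at most $p-1$ nonzero coordinates, which proves the first claim.

Let $D=\{w\in S:w_1\ne0\}$, and let $I$ be the set of other coordinates involved in $D$. Choose a minimal family $w^1,\dots,w^h\in D$ covering $I$. Each $w^j$ involves a coordinate $i_j\in I$ that the others do not, and we scale so that $w^j_{i_j}=1$. If $h\ge p-1$, the Cauchy--Davenport theorem gives a set $J$ with $\sum_{j\in J}w^j_1=1$. Then $z-\sum_{j\in J}w^j$ has at least $|J|+1$ zero coordinates, and again $\ell(z)<d$. So $h\le p-2$ and $|I|\le(p-2)^2$. This bounds the degrees in the graph above, and settles $p=2$ and $p=3$.

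Every cocircuit has the form $D$ for a suitable basis, so every cocircuit has rank at most $(p-2)^2+1$. Suppose the system is connected and $d\ge2$. Starting from the first coordinate, repeatedly choose an element of $S$ involving both a coordinate already reached and a new one, until all are reached. The chosen elements are independent, and together with the basis they form a connected spanning restriction. This restriction is a union of two independent sets, so its cocircuits have at most $2((p-2)^2+1)$ elements. By~\cite{LO} it has at most $p^3$ elements, so $d\le p^3$.
\end{proof}

We will use the following observation twice more.
\begin{quote}
$(*)$ A $\{0,1\}$-valued function that is a sum of functions of separate variables depends on at most one of those variables.
\end{quote}
For now it shows that the spectrum in Lemma~\ref{L:gadget} is connected. Hence $d_2=1$, $d_3=2$ and $d_p\le p^3$. Gadgets exist in all smaller dimensions as well.

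\begin{lem}\label{L:smaller}
For $1\le d\le d_p$ there is a gadget of cost $d$ on $\Z_p^d$.
\end{lem}

\begin{proof}
Given one for some $d\ge2$, we find one for $d-1$. With $X,S,z$ as in Lemma~\ref{L:gadget}, choose a basis from $S$ with $z=e_1+\dots+e_d$, and use the dual coordinates. For $i\ge2$ let $T_i=\{c:ce_1+e_i\in S\}$. Since $1\notin T_2+\dots+T_d$, Cauchy--Davenport gives $\sum(|T_i|-1)\le p-2$.

Consider the slices $X_t=\{x:(t,x)\in X\}$. As a function of $t$, the coefficient $\widehat{X_t}(e_i)$ has exactly $|T_i|$ nonzero Fourier coefficients. For a nonzero function on $\Z_p$, the supports of the function and its transform have total size at least $p+1$~\cite{Tao}. So $\widehat{X_t}(e_i)$ vanishes for at most $|T_i|-1$ values of $t$, and some $X_t$ has all of $e_2,\dots,e_d$ in its spectrum. This spectrum lies in the image of $S$ modulo $e_1$, where $z$ has length $d-1$. Now apply Lemma~\ref{L:gadget}.
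\end{proof}

A \emph{block} is either $\Z_{p^2}$ with $S$ consisting of $0$ and the units, or a nontrivial connected elementary system of excess $0$. So a block has excess $0$ and $\Omega\le p^3$. Blocks describe all systems of excess $0$, and positive excess can be detected locally.

\begin{lem}\label{L:local}
If $\ex\Gamma\le E$, then either $\Gamma$ is a direct sum of blocks, or some subsystem generated by at most $p^3(E+2)$ elements of $S$ has positive excess.
\end{lem}

\begin{proof}
Suppose there is no such subsystem. Then every element of $S$ has order at most $p^2$. Let $S_0$ contain one generator of each nontrivial group $\gen x$ with $x\in S$.

Let $Y\subseteq S_0$ be minimal such that the sum of the groups $\gen y$, $y\in Y$, is not direct. Let $H$ be the kernel of $\bigoplus_Y\gen y\to\gen Y$. By minimality $H$ projects injectively to each coordinate, so $\Omega(H)\le2$.

Given a vector in $\bigoplus_Y\gen y$, define its \emph{saving} at $y$ to be $\Omega(\gen y)$ if that coordinate is zero, $\Omega(\gen y)-1$ if it is a generator, and $0$ otherwise. If every coset of $H$ contains a vector with total saving at least $s$, then $\ex\gen Y\ge s-\Omega(H)$.

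Adding a random element of the subgroup of order $p$ in $H$ gives expected saving at least $1/p$ at each coordinate. By~\eqref{E:excess} it follows that $|Y|\le p(E+2)$, and so $\ex\gen Y=0$.

We claim that all elements of $Y$ have order $p$. Suppose that $y\in Y$ has order $p^2$, and take any vector.
\begin{itemize}
\item Let $|H|=p$. If the $y$-coordinate is not a generator, we can shift it to zero, saving $2$. If it is a generator, it remains one under all shifts, and we can also save $1$ at another coordinate.
\item Let $|H|=p^2$. Then all elements of $Y$ have order $p^2$, and $|Y|\ge3$. Shift the $y$-coordinate to zero, saving $2$. Either another coordinate now saves $1$, or adding a generator of $H$ makes every coordinate a generator, saving $|Y|$.
\end{itemize}
In both cases $\ex\gen Y>0$, a contradiction.

Hence $\Gamma$ is a direct sum of blocks $\Z_{p^2}$ and an elementary system. Each circuit of the latter spans a subsystem of excess $0$, so has at most $p$ elements. In a component of dimension greater than $p^3$, we could add one fundamental circuit at a time to reach a connected subsystem of dimension in $(p^3,p^3+p]$. By Lemma~\ref{L:elementary} this would have positive excess. So every component has dimension at most $p^3$, and therefore excess $0$.
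\end{proof}

We now show that a system of small excess consists almost entirely of blocks, after we factor out a small subgroup.

\begin{thm}\label{T:structure}
Let $z\in\Gamma$ have length $k$, and put $E=\Omega(\Gamma)-k$. There are a subgroup $C\le\Gamma$ and a direct summand $\Delta$ of the system $\Gamma/C$, such that $\Delta$ is a direct sum of blocks, the component of $z$ in $\Delta$ has length $\Omega(\Delta)$, and either
\begin{enumerate}
\item[(a)] $|C|=p^E$ and $\Delta=\Gamma/C$, or
\item[(b)] $|C|\le p^{E-1}$ and $\Omega(\Delta)\ge k-O(p^8(E+2)^3)$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $\ex\Gamma\le E$. Repeatedly factor out the subsystems given by Lemma~\ref{L:local}. By~\eqref{E:excess} this stops after at most $E$ steps. We obtain a subsystem $\Gamma_0$, generated by at most $Ep^3(E+2)$ elements of $S$, such that $\Gamma/\Gamma_0=\bigoplus_\alpha\bar\Gamma_\alpha$ is a direct sum of blocks. Then
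\[\Omega(\Gamma_0)\le\diam\Gamma_0+E\le M:=3p^3(E+2)^2.\]

Let $\bar z_\alpha$ be the components of $z$, and call $\alpha$ \emph{full} if $\ell(\bar z_\alpha)=\Omega(\bar\Gamma_\alpha)$. Since $k\le\sum\ell(\bar z_\alpha)+\Omega(\Gamma_0)$, at most $E$ indices are not full. Let $S_\alpha$ be the set of elements of $S$ with nonzero image in $\bar\Gamma_\alpha$, and put $D_\alpha=\gen{S_\alpha}\cap\Gamma_0$. For full $\alpha$, let $Z_\alpha$ be the set of sums of $\Omega(\bar\Gamma_\alpha)$ elements of $S_\alpha$ that map to $\bar z_\alpha$. It lies in a coset of $D_\alpha$.

\medskip
\emph{Step 1. If $C\le\Gamma_0$, $\alpha$ is full and $D_\alpha\not\subseteq C$, then two elements of $Z_\alpha$ have a difference of order exactly $p$ modulo $C$.}

Work modulo $C$, and let $p^e$ be the exponent of the block. Every $x\in S_\alpha$ has a unit multiple occurring in one of the sums defining $Z_\alpha$. If some $x$ has $p^ex\ne0$, choose $j\ge e$ such that $p^jx$ has order $p$, and multiply that term by $1+p^j$. So assume that $p^eS_\alpha=0$.

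If the block is elementary, lift a basis to $x_1,\dots,x_d\in S_\alpha$. Since $D_\alpha\ne0$, some $w\in S_\alpha$ equals $\sum c_ix_i+c$ with $0\ne c\in\Gamma_0$. Exchange $w$ into the basis. Its coefficient in the expansion of $\bar z_\alpha$ is nonzero, because $\alpha$ is full. So the two bases give elements of $Z_\alpha$ differing by a unit multiple of $c$, which has order $p$.

If the block is $\Z_{p^2}$, there are $x,x+c\in S_\alpha$ with $0\ne c\in\Gamma_0$. We have $ux+u'x\in Z_\alpha$ for some units $u,u'$, with $u+u'$ divisible by $p$ exactly once. Replace $x$ by $x+c$ in one term if $c$ has order $p$, and in both terms if $c$ has order $p^2$.

\medskip
\emph{Step 2. Put $Q=p^2M+1$. For any set $\mathcal A$ of full indices there is a subgroup $C\le\sum_{\mathcal A}D_\alpha$ such that $\sum_{\mathcal A}Z_\alpha$ contains a coset of $C$, $|C|\le p^E$, and $D_\alpha\subseteq C$ for all but at most $(E+1)Q$ indices $\alpha\in\mathcal A$.}

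First, if $C\le\Gamma_0$ and a sum of distinct sets $Z_\alpha$ contains a coset of $C$, then
\[k\le\Omega(\Gamma/\Gamma_0)+\diam(\Gamma_0/C)\le\Omega(\Gamma)-\Omega(C).\]
So $\Omega(C)\le E$ automatically.

Start with $C=0$ and no indices used. Suppose that $Q$ unused indices in $\mathcal A$ have $D_\alpha\not\subseteq C$. Step~1 gives $Q$ corresponding differences of order $p$ in $\Gamma_0/C$. From these remove, $p-1$ times in turn, a maximal subfamily with distinct subset sums. Each subfamily has at most $\log_2|\Gamma_0|\le pM$ members, so some difference $v$ is left over. By maximality, each subfamily has two subset sums differing by $v$. Hence the sum of these $Q$ sets $Z_\alpha$ contains a coset of $\gen v$ modulo $C$.

Mark these indices as used, and enlarge $C$ by $v$. The sum of the used $Z_\alpha$ still contains a coset of $C$. This can happen at most $E$ times, which proves Step~2.

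\medskip
\emph{Step 3.} Apply Step~2 to all full indices, obtaining $C_1$, and let $\mathcal A_1$ be the set of full $\alpha$ with $D_\alpha\subseteq C_1$. Apply it again to $\mathcal A_1$, obtaining $C\le C_1$, and let $\mathcal A_2=\{\alpha\in\mathcal A_1:D_\alpha\subseteq C\}$.

For $\alpha\in\mathcal A_2$, the image of $\gen{S_\alpha}$ in $\Gamma/C$ maps isomorphically onto $\bar\Gamma_\alpha$. So as a system
\[\Gamma/C=\Gamma_1/C\oplus\Delta_1,\qquad\Delta_1\cong\bigoplus_{\alpha\in\mathcal A_2}\bar\Gamma_\alpha,\]
where $\Gamma_1$ is the preimage of the sum of the other blocks. Moreover
\[\Omega(\Delta_1)\ge k-M-p^3\bigl(E+2(E+1)Q\bigr).\]
If $|C|<p^E$, we have (b) with $\Delta=\Delta_1$.

Otherwise $C=C_1$ and $\mathcal A_2=\mathcal A_1$, so $\sum_{\mathcal A_1}Z_\alpha$ is exactly a coset of $C$. Lift a shortest representation of the component of $z$ in $\Gamma_1/C$. Suitable elements of the $Z_\alpha$ complete it to a representation of $z$ itself, using $\Omega(\Delta_1)$ more terms. Hence $z$ still has length $k=\Omega(\Gamma/C)$ in $\Gamma/C$. So this quotient has excess $0$, and Lemma~\ref{L:local} and~\eqref{E:excess} give (a).
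\end{proof}

When $S$ is the spectrum of a set, the subgroup $C$ cannot be too small.

\begin{lem}\label{L:count}
Suppose that $S$ is the spectrum of a subset of $\widehat\Gamma$. If the system $\Gamma/C$ has a direct summand $\Delta\cong\Z_p^i\times\Z_{p^2}^j$ that is a direct sum of blocks, then $|C|\ge\lceil i/d_p\rceil+j$.
\end{lem}

\begin{proof}
Intersect the set with each of the $|C|$ cosets of the annihilator $C^\perp$, and translate the slices into $C^\perp$, which is the dual of $\Gamma/C$. By Fourier inversion over $C$, the union of their spectra is the image of $S$. By $(*)$, each spectrum lies in one block of $\Delta$ or in the complementary summand. A spectrum inside an elementary block spans a subspace of excess $0$, by~\eqref{E:excess}, and so of dimension at most $d_p$, by Lemma~\ref{L:gadget}. Since the spectra together generate every block, there are at least $\lceil i/d_p\rceil+j$ of them.
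\end{proof}

\section{Groups of prime power order}\label{S:pgroups}

Let $|G|=p^n$. The last ingredient turns two indistinguishable sets into a single set in a slightly larger group.

\begin{lem}\label{L:lift}
Suppose that $k=r(G)\ge5$. There are a system $(\Gamma,S)$, with $S$ the spectrum of a subset of $\widehat\Gamma$, and an element $z\in\Gamma$ of order $p$ and length $k$, such that $\Gamma/\gen z$ is isomorphic to a subgroup of $G$. If $G$ is elementary, so is $\Gamma$.
\end{lem}

\begin{proof}
Take $(k-1)$-indistinguishable sets $A,B$ that are not translates. In Lemma~\ref{L:phases} we have $\nu=1$. Let $\Gamma^*\le\widehat G\times\C^\times$ be generated by the pairs $(\chi,\psi(\chi))$, and let $Z$ be the cyclic kernel of the projection to $\widehat G$. Then $Z\ne0$, as otherwise $\psi$ would extend to a character and $B$ would be a translate of $A$. No nonzero element of $Z$ is a sum of fewer than $k$ of the pairs.

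Let $\Gamma=\Gamma^*/pZ$, let $S$ be the image of the set of pairs, and let $z$ generate $Z/pZ$. The nonzero multiples of $z$ all have the same length, which is at least $k\ge5$. So the projection $\pi:\Gamma\to\widehat G$ is injective on $S+S$.

The idempotents of the group ring $\C[\widehat G]$ are exactly the elements $|G|^{-1}\sum_\chi\widehat X(\chi)[\chi]$ with $X\subseteq G$, and likewise for $\C[\Gamma]$. Put
\[\varepsilon=|G|^{-1}\sum_{s\in S}\widehat A(\pi s)[s]\in\C[\Gamma].\]
Then $\varepsilon^2-\varepsilon$ is supported on $S+S$ and is sent to $0$ by $\pi$. So $\varepsilon$ is idempotent, and $S$ is the spectrum of a set.

Finally, take a character $u$ of $\Gamma$ with $u(z)\ne1$. The ring homomorphism $[\gamma]\mapsto u(\gamma)[\pi\gamma]$ sends $\varepsilon$ to the idempotent of a set $B'\subseteq G$, with $\widehat{B'}(\pi s)=u(s)\widehat A(\pi s)$. The sets $A$ and $B'$ are $h$-indistinguishable exactly when $h<\ell(z)$. Hence $\ell(z)\le r(G)=k$.
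\end{proof}

It remains to combine these results.

\begin{proof}[Proof of Theorem~\ref{T:pgroups}]
Write $a=a_p$, $b=b_p$ and $k=r(G)$, so that $\mu(G)=a+b+1$. When $k\ge5$, take $\Gamma$ and $z$ from Lemma~\ref{L:lift}, and note that $E=\Omega(\Gamma)-k\le n+1-k$. Take $C$ and $\Delta\cong\Z_p^{i}\times\Z_{p^2}^{j}$ from Theorem~\ref{T:structure}. By Lemma~\ref{L:count},
\begin{equation}\label{E:count}
p^E\ge|C|\ge\lceil i/d_p\rceil+j\ge\Omega(\Delta)/p^3.
\end{equation}

\emph{Part 1.} The lower bound follows from Corollary~\ref{C:lower}. For the upper bound we may assume that $k\ge5$, and then $k\le a+b+1$ by Theorem~\ref{T:upper}. By~\eqref{E:count},
\[k\le p^{E+3}+O(p^8(E+2)^3)\le p^{E+c}\]
for an absolute constant $c$. So $k+\log_pk\le n+1+c$, which implies $k\le n-\log_pn+O(1)$.

\emph{Part 2.} For any $i'$ and $j'$, Lemma~\ref{L:smaller} gives $\lceil i'/d_p\rceil$ elementary gadgets of total cost and total dimension $i'$. Together with $j'$ gadgets on $\Z_{p^2}$, they give $K\cong K_{i',j'}$ in Theorem~\ref{T:construction}. Since $\beta(G)\to\infty$ with the rank, for large rank that theorem applies and gives $k\ge\beta(G)$. In particular we may assume that $k$ is large in terms of $p$.

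For the reverse inequality, recall that $k\le a+b+1$. So $G_0=\{x\in G:p^2x=0\}$ has subgroups of order $p^{k-1}$. Each of them is isomorphic to some $K_{i',j'}$ with $i'\ge1$ and $i'+2j'=k$, and has index $p^{n+1-k}$. If $p^{n+1-k}\ge k$ we are done, so assume that $E\le n+1-k<\log_pk$.

Put $h=k-\Omega(\Delta)$, so that $0\le h=O_p(\log^3k)$. The component of $z$ in $\Delta$ has order $p$ and is nonzero in every block, so the quotient of $\Delta$ by it is $K_{i,j}$. This is a quotient of $\Gamma/\gen z$, so it is isomorphic to a subgroup $K\le G_0$, of order $p^{k-1-h}$.

In case (a) we have $h=0$, and $K$ has index $p^{n+1-k}\ge p^E$. So $\beta(G)\ge k$ by~\eqref{E:count}.

In case (b), enlarge $K$ to a subgroup $K'\le G_0$ of order $p^{k-1}$, say $K'\cong K_{i',j'}$ with $i'\ge1$ and $i'+2j'=k$. Comparing $pK$ with $pK'$ gives $j-1\le j'\le j+h$, and hence $i'\le i+h+2$. By~\eqref{E:count}, $|C|\ge(k-h)/p^3\ge2h+2$ when $k$ is large. Therefore
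\[\lceil i'/d_p\rceil+j'\le|C|+2h+2\le2|C|\le p^E\le p^{n+1-k},\]
and again $\beta(G)\ge k$.

\emph{Part 3.} Let $k_0$ be the stated maximum, which is at least $4$ as $n\ge4$. Theorem~\ref{T:construction}, with $\lfloor k_0/2\rfloor$ parabolas and at most one gadget on $\Z_3$, gives $k\ge k_0$.

For the converse we may assume that $k\ge5$, and we project as in~\cite{P17}. A shortest representation of $z$ spans a subsystem $\Gamma'$ of dimension $k$ and excess $0$. By~\eqref{E:excess} and Lemma~\ref{L:elementary}, it is a direct sum of at least $k/2$ blocks.

Count the points of the set given by Lemma~\ref{L:lift} in each coset of $(\Gamma')^\perp$. This gives an integer-valued function on $\widehat{\Gamma'}$, with values in $[0,3^{n+1-k}]$, whose transform has support exactly $S\cap\Gamma'$. It is therefore a sum of at least $k/2$ nonconstant functions of separate variables, each with integer differences. Its maximum thus exceeds its minimum by at least $k/2$. So $2\cdot3^{n+1-k}\ge k$, and $k\le k_0$.
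\end{proof}

\end{document}
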